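\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{The Single Ring Theorem under arbitrary rank one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
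We study matrices $\bA+\bP$, where $\bA$ is a large non-Hermitian matrix and $\bP$ has rank one and may depend on $\bA$. When $\bA$ is isotropic, its eigenvalues fill an annulus of outer radius $b$ according to a law $\mu$, and an independent $\bP$ with norm less than $b$ is known to create no outlier. We prove that a dependent one can move the whole spectrum. The limit laws which can be reached with $\|\bP\|<b$ are exactly the probability measures whose logarithmic potential lies below that of $\mu$. They include the Dirac mass at $0$ and laws with any number of rings, and no other law can be reached with bounded rank and subexponential norm. The construction applies to deterministic matrices with well spread eigenvalues, whatever their eigenvectors. For normal matrices, the least possible norm is exactly an analytic capacity. These results rest on a dimension-free comparison: any spectrum obtained from a normal matrix with simple eigenvalues by a rank one perturbation of norm $t$ can be obtained from every matrix with the same eigenvalues by a rank one perturbation of norm at most $\pi t/2$.
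\end{abstract}

\maketitle

\section{Introduction}

A Hermitian perturbation of rank one changes the number of eigenvalues of a Hermitian matrix in an interval by at most one, however it is chosen. What remains to be understood is then the behavior of a few \emph{outliers}, which is the subject of the BBP phase transition \cite{BBP}. Non-Hermitian matrices have no such interlacing. Nevertheless, a similar theory of outliers has been developed for matrices with i.i.d. entries \cite{Tao,BC}, for elliptic matrices \cite{OR} and for \emph{isotropic} matrices \cite{BR,HYZ}. The latter are the matrices
\[
\bA=\bU\bT\bV ,
\]
where $\bT$ is diagonal and nonnegative and $\bU,\bV$ are independent Haar unitary matrices. By the \emph{Single Ring Theorem} of Guionnet, Krishnapur and Zeitouni \cite{GKZ,RV,BES}, their eigenvalues are asymptotically distributed according to a law $\mu$ carried by an annulus $\{a<|z|<b\}$. Benaych-Georges and Rochet \cite{BR} showed that a bounded perturbation $\bP$ of finite rank creates outliers near its own eigenvalues of modulus larger than $b$, and none in the inner disc. In all of these works, $\bP$ is independent of $\bA$.

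In this paper, we drop the independence and determine every limit law that a bounded perturbation of finite rank can produce. The answer is an inequality between logarithmic potentials: a probability measure $\nu$ is the limit spectral law of some $\bA+\bP$ if and only if
\begin{equation}\label{eq:intro}
\int\log|z-x|\,d\nu(x)\ \le\ \int\log|z-x|\,d\mu(x)\qquad\text{for all }z\in\C .
\end{equation}
Moreover, rank one and $\|\bP\|<b$ always suffice. So below the threshold at which an independent perturbation creates its first outlier, a dependent one can split the ring into several rings, fill the inner disc, or send almost all eigenvalues to the origin.

We then ask how large $\bP$ has to be. Let $E$ be the open set where \eqref{eq:intro} is strict. For normal matrices with well spread eigenvalues, the least norm is the \emph{analytic capacity} of $E$. For arbitrary matrices with such eigenvalues, it is at most $\pi/2$ times this capacity, and at most the capacity itself when $E$ is connected. For Ginibre matrices, we show that it is positive as soon as $\nu\ne\mu$.

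It is classical that a rank one perturbation can give any spectrum to a matrix with simple eigenvalues \cite{Won,Kru}; see \cite{Mak,Han} for related questions about operators. The whole issue is the norm. The usual estimates \cite{MX} involve the condition number of the eigenvectors, which is unbounded for the models above. We prove that this factor can be replaced by $\pi/2$, for every matrix and in every dimension. To this end we choose the range of $\bP$ by maximizing a weighted product of linear forms. This choice of vector comes from the solution of the complex plank problem by Ball \cite{Ball}, in the form given to it by Ortega-Moreno \cite{OM} (see also \cite{GKP}). The plank theorem bounds each form from below at the maximizer; we prove and use an averaged inequality instead. Our second tool is a sampling inequality for rational functions on the spectrum, which plays the role of the bounds for polynomials on a grid of \cite{Rak}. The necessity of \eqref{eq:intro} is elementary, and is a form of the upper semicontinuity of determinants familiar from the theory of the Brown measure \cite{Sn}. The lower bound for normal matrices uses the classical duality between analytic capacity and Cauchy transforms \cite{Gar}.

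Our motivation is the question behind \cite{BR}: what can a perturbation of small rank do to the spectrum of a large operator? Dependence on $\bA$ is also the natural situation in control theory, where $\bP$ is a feedback through one input, designed after the system has been observed.

\section{Results}

\subsection{Setup and assumptions}

We write $\mu_{\bA}$ for the empirical spectral distribution of $\bA$, $\|\cdot\|$ for the Euclidean and operator norms, and $D(z,r)$ for an open disc. Convergence of measures is weak convergence. For finite measures with compact support, we set
\[
L_\si(z):=\int\log|z-x|\,d\si(x),
\]
and we write $\tau\prec\si$ if $\tau(\C)=\si(\C)$ and $L_\tau\le L_\si$ on $\C$.

For a compact set $K$, let $\capa(K)$ be its logarithmic capacity and
\[
\gamma(K):=\sup\{|h'(\infty)|\ ;\ h\text{ holomorphic on }\C\setminus K,\ |h|\le1,\ h(\infty)=0\}
\]
its analytic capacity, where $h'(\infty)=\lim_{z\to\infty} zh(z)$. For open sets, one takes the supremum over compact subsets. Both capacities are continuous along decreasing sequences of compact sets, and neither changes when the holes of $K$ are filled. One has $\gamma\le\capa$, with equality for connected sets, and the capacity of a disc is its radius \cite{Gar,Ran}.

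For each $n$, let $\bA_n$ be a deterministic $n\times n$ complex matrix. We shall use the following assumptions.

\smallskip
\noindent-- \textbf{Hypothesis 1}: The spectra are uniformly bounded and $\mu_{\bA_n}\to\mu$, where $\mu$ is absolutely continuous and is carried by a bounded open set $\Omega$.

\noindent-- \textbf{Hypothesis 2}: There is $\alpha\in(0,1/2)$ with the following property. For each compact $K\subset\Omega$ there is $\kappa\in(0,1)$ such that, for large $n$, every disc $D(z,n^{-\alpha})$ with $z\in K$ contains between $\kappa n^{1-2\alpha}$ and $\kappa^{-1}n^{1-2\alpha}$ eigenvalues.

\noindent-- \textbf{Hypothesis 3}: For each compact $K\subset\Omega$ there is $C$ such that, for large $n$, the eigenvalues in $K$ are simple and at mutual distance at least $n^{-C}$.

\noindent-- \textbf{Hypothesis 4}: For almost every $z$, $\log^+\|(z-\bA_n)^{-1}\|=o(n)$.
\smallskip

The first three concern the eigenvalues only. The fourth is used only to exclude limit laws. It is automatic for normal matrices, since the $n^{-2}$-neighborhoods of the spectra have summable areas.

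By the \emph{isotropic model} we mean $\bA_n=\bU_n\bT_n\bV_n$, where all the $\bU_n,\bV_n$ are independent Haar unitary matrices and the $\bT_n$ are deterministic, diagonal, nonnegative and uniformly bounded. We assume that $\mu_{\bT_n}\to\Theta$, where $\Theta$ is not a Dirac mass and $\Theta(\{0\})=0$. We set
\[
a:=\Big(\int s^{-2}d\Theta(s)\Big)^{-1/2},\qquad b:=\Big(\int s^{2}d\Theta(s)\Big)^{1/2}.
\]
The following lemma is proved in Section \ref{sec:iso}.

\begin{lem}\label{lem:iso}
The isotropic model almost surely satisfies Hypotheses \textbf{1}--\textbf{4}, with $\Omega=\{a<|z|<b\}$. The limit $\mu$, called the single ring law, is radial and has a continuous positive density on $\Omega$.
\end{lem}

By conditioning on the singular values, this also covers independent \emph{Ginibre matrices}, whose entries are i.i.d. centered complex Gaussian variables with variance $1/n$. In that case $a=0$, $b=1$ and $\mu$ is uniform on the unit disc.

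\subsection{Main results}

In all the statements below, $\bP_n$ may depend on $\bA_n$ in any way.

\begin{theo}[The limit laws of a perturbed single ring]\label{t1}
In the isotropic model, almost surely, the following are equivalent for every probability measure $\nu$ on $\C$:
\begin{enumerate}
\item $\nu\prec\mu$;
\item $\mu_{\bA_n+\bP_n}\to\nu$ for some $\bP_n$ of rank at most one with $\|\bP_n\|<b$;
\item $\mu_{\bA_n+\bP_n}\to\nu$ for some $\bP_n$ of bounded rank with $\log^+\|\bP_n\|=o(n)$.
\end{enumerate}
\end{theo}

The next theorem is not asymptotic and makes no assumption on the matrix.

\begin{theo}[Dimension-free comparison with normal matrices]\label{t2}
Let $\lam_1,\dots,\lam_k$ be distinct eigenvalues of a square matrix $\bA$ and let $c_1,\dots,c_k\in\C$. There is a matrix $\bP$ of rank at most one such that
\begin{equation}\label{eq:target}
\det(z-\bA-\bP)=\det(z-\bA)\Big(1-\sum_{j=1}^k\frac{c_j}{z-\lam_j}\Big)
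\end{equation}
and $\|\bP\|\le\frac\pi2\sum_j|c_j|$. If $\bA$ is normal, the least norm of a matrix of rank at most one satisfying \eqref{eq:target} is $\sum_j|c_j|$.
\end{theo}

In particular, suppose that the characteristic polynomial $p$ of $\bA$ has simple roots, and let $q$ be monic with the same degree. Then $q$ is the characteristic polynomial of some $\bA+\bP$ with $\bP$ of rank at most one and
\[
\|\bP\|\le\frac\pi2\sum_{p(\lam)=0}\Big|\frac{q(\lam)}{p'(\lam)}\Big| .
\]

We now turn to the size of the perturbation for general sequences. For a probability measure $\nu$, define
\[
\cost(\nu):=\inf\Big\{\limsup_{n\to\infty}\|\bP_n\|\ ;\ \operatorname{rank}\bP_n\le1,\ \mu_{\bA_n+\bP_n}\to\nu\Big\},
\]
and when $\nu\prec\mu$, set $E_\nu:=\{L_\nu<L_\mu\}$. If $\mu$ has a bounded density, $E_\nu$ is a bounded open set, which is empty only for $\nu=\mu$.

\begin{theo}[The cost is a capacity]\label{t3}
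Suppose that Hypotheses \textbf{1}--\textbf{3} hold, that $\Omega$ has a $C^2$ boundary, and that the density of $\mu$ is bounded above and below on $\Omega$ by positive constants.
\begin{enumerate}
\item If $\nu\prec\mu$, then $\cost(\nu)\le\min\big\{\capa(E_\nu),\ \frac\pi2\gamma(E_\nu)\big\}$.
\item If $\nu\prec\mu$ and the $\bA_n$ are normal, then $\cost(\nu)=\gamma(E_\nu)$.
\item Under Hypothesis \textbf{4}, $\cost(\nu)=\infty$ for every other $\nu$.
\end{enumerate}
\end{theo}

When $E_\nu$ is connected, normal matrices are therefore exactly the hardest ones to perturb. Our last result shows that for Ginibre matrices the norm cannot tend to zero either.

\begin{theo}[Stability under small rank one perturbations]\label{t4}
Let the $\bA_n$ be independent Ginibre matrices. For each $r>0$ there is a constant $t_r>0$ such that, almost surely, $\cost(\nu)\ge t_r$ for all $\nu\prec\mu$ such that $E_\nu$ contains a disc of radius $r$. Almost surely, $\mu_{\bA_n+\bP_n}\to\mu$ for every sequence $\bP_n$ of rank at most one with $\|\bP_n\|\to0$.
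\end{theo}

\begin{rem}
We do not know whether $\pi/2$ can be replaced by $1$ in Theorem \ref{t2}, and we do not determine the exact cost for isotropic matrices. Also, the asymptotic results concern the limit law, so they leave $o(n)$ eigenvalues uncontrolled.
\end{rem}

\subsection{Examples}

\begin{ex}[Radial laws]\label{ex:rad}
If $\si$ is radial, then $L_\si(z)=\int\log\max(|z|,|x|)\,d\si(x)$. Hence for radial probability measures, $\nu\prec\mu$ as soon as the modulus is stochastically smaller under $\nu$ than under $\mu$. Theorem \ref{t1} thus applies to $\nu=\delta_0$. It also applies to the law with $k$ disjoint rings obtained by cutting the annulus into $k$ concentric parts and compressing each part towards its inner boundary.
\end{ex}

\begin{ex}[Collapsing a disc]
Let $\mu$ be uniform on the unit disc, and let $\nu$ be obtained by moving all the mass of a subdisc $D(z_0,r)$ to $z_0$. Then $\nu\prec\mu$ and $E_\nu=D(z_0,r)$. A proportion $r^2$ of the eigenvalues can thus be gathered at one point at cost at most $r$. The cost is exactly $r$ in the normal case, for instance for diagonal matrices with i.i.d. entries of law $\mu$.
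\end{ex}

\begin{ex}[Laws which cannot be reached]
If $\nu\prec\mu$, the two potentials agree near infinity (see (P2) below), so $\int z^kd\nu=\int z^kd\mu$ for all $k$. For example, the semicircle law cannot be reached from the circular law with bounded rank and subexponential norm.
\end{ex}

\subsection{Preliminaries to the proofs}

For a vector $u$ and a linear form $\varphi$, the matrix $\bP:x\mapsto\varphi(x)u$ has norm $\|u\|\|\varphi\|$, and
\begin{equation}\label{eq:det}
\det(z-\bA-\bP)=\det(z-\bA)\big(1-\varphi((z-\bA)^{-1}u)\big).
\end{equation}
We use two standard facts about potentials \cite{Ran}.

\smallskip
\noindent(P1) Let $\si_n\to\si$, with uniformly bounded supports. Then $L_{\si_n}\to L_\si$ in $L^1_{\rm loc}$, and uniformly on compact sets which stay at positive distance from the supports. If $h$ is continuous and $L_\si\le h$ on a compact set, then $L_{\si_n}\le h+o(1)$ uniformly on this set.

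\noindent(P2) If $\tau\prec\si$ and $\si$ is carried by a compact set $F$ with connected complement, then $L_\tau=L_\si$ outside $F$ and $\tau$ is carried by $F$. Indeed, $L_\si-L_\tau$ is nonnegative and superharmonic on $(\C\cup\{\infty\})\setminus F$, and it vanishes at infinity.
\smallskip

A lower bound on discrete potentials comes from Hypothesis \textbf{2}.

\begin{lem}\label{lem:low}
Assume Hypotheses \textbf{1} and \textbf{2}. Let $\Lambda_n$ be a part of the spectrum of $\bA_n$ with $\frac1n\sum_{\lam\in\Lambda_n}\delta_\lam\to\si$. For any $C>0$ and any compact $K\subset\Omega$, uniformly in $z\in K$,
\[
\frac1n\sum_{\lam\in\Lambda_n,\ |\lam-z|\ge n^{-C}}\log|z-\lam|\ \ge\ L_\si(z)-o(1).
\]
\end{lem}

\begin{proof}
Fix a small $\rho<1$. The left-hand side is at least
\[
\frac1n\sum_{\lam\in\Lambda_n}\log\max(|z-\lam|,\rho)-\frac1n\int_{n^{-C}}^\rho\#\big(\Lambda_n\cap D(z,s)\big)\frac{ds}s .
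\]
The first term is at least $L_\si(z)-o(1)$, uniformly in $z$. By Hypothesis \textbf{2}, the cardinality is $O(n\max(s,n^{-\alpha})^2)$, so the second term is $O(\rho^2+n^{-2\alpha}\log n)$. Let $n\to\infty$ and then $\rho\to0$.
\end{proof}

Finally, by a diagonal argument, $\cost$ is lower semicontinuous for weak convergence. In the same way, if $\nu_k\to\nu$ and $\cost(\nu_k)<b$ for all $k$, then $\nu$ is reached with $\|\bP_n\|<b$ for all $n$.

\subsection{Sketch of the proofs}

By \eqref{eq:target}, points $\zeta_1,\dots,\zeta_m$ outside the spectrum become eigenvalues as soon as $\sum_\lam c_\lam/(\zeta_i-\lam)=1$ for all $i$. By duality, finding such coefficients with $\sum|c_\lam|$ bounded amounts to bounding $f'(\infty)$ for the rational functions $f$ with poles at the $\zeta_i$ which are bounded by $1$ on the spectrum.

$\bullet$ If the $\zeta_i$ are distributed according to a dominated measure, Lagrange interpolation bounds $f$ by $e^{\ep n}$ on a thin layer around them.

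$\bullet$ This layer contains order $n$ eigenvalues, at which $|f|\le1$. They force the bound $e^{\ep n}$ down to $1+o(1)$. Then $|f'(\infty)|$ is at most the analytic capacity of the enclosed set, up to a small error.

$\bullet$ Theorem \ref{t2} turns the coefficients $c_\lam$ into a perturbation, with no information on the eigenvectors. A finer use of its proof gives the bound by the logarithmic capacity.

\section{A dimension-free bound: proof of Theorem \ref{t2}}

\begin{lem}\label{lem:plank}
Let $\ell_1,\dots,\ell_k$ be nonzero linear forms on $\C^n$ and let $w_1,\dots,w_k>0$ have sum $1$. Let $u$ maximize $\prod_j|\ell_j(u)|^{w_j}$ on the unit sphere. Then for all $x\in\C^n$ and $t>0$, the ratios $y_j:=\ell_j(x)/\ell_j(u)$ satisfy
\begin{align}
\sum_jw_j\log^+(t|y_j|)&\le\tfrac12\log(1+t^2\|x\|^2),\label{eq:p1}\\
\sum_jw_j|y_j|&\le\tfrac\pi2\|x\|.\label{eq:p2}
\end{align}
\end{lem}

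\begin{proof}
The maximum is positive, so no $\ell_j(u)$ vanishes. By maximality and homogeneity, for every $\xi\in\C$,
\[
\sum_jw_j\log|1+\xi y_j|\le\tfrac12\log\|u+\xi x\|^2 .
\]
Average over the circle $|\xi|=t$. The mean of $\log|1+\xi y|$ is $\log^+(t|y|)$, and that of $\|u+\xi x\|^2$ is $1+t^2\|x\|^2$. The concavity of the logarithm gives \eqref{eq:p1}. To get \eqref{eq:p2}, integrate \eqref{eq:p1} against $dt/t^2$ and use, for $s\ge0$,
\[
\int_0^\infty\log^+(ts)\frac{dt}{t^2}=s,\qquad\int_0^\infty\tfrac12\log(1+t^2s^2)\frac{dt}{t^2}=\frac\pi2s .\qedhere
\]
\end{proof}

Let us prove Theorem \ref{t2}. We may assume that no $c_j$ is zero. Choose nonzero forms with $\ell_j(\bA x)=\lam_j\ell_j(x)$, and take $u$ as in Lemma \ref{lem:plank} with $w_j=|c_j|/\sum_i|c_i|$. Define
\begin{equation}\label{eq:P}
\varphi:=\sum_jc_j\frac{\ell_j}{\ell_j(u)},\qquad\bP x:=\varphi(x)u .
\end{equation}
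Then $\varphi((z-\bA)^{-1}u)=\sum_jc_j/(z-\lam_j)$, so \eqref{eq:target} follows from \eqref{eq:det}. By \eqref{eq:p2}, $\|\bP\|=\|\varphi\|\le\frac\pi2\sum_j|c_j|$.

Now let $\bA$ be normal, and let $\Pi_j$ be the orthogonal projection on the eigenspace of $\lam_j$. If $\bP=uv^*$ satisfies \eqref{eq:target}, then $c_j=v^*\Pi_ju$, hence
\[
\sum_j|c_j|\le\sum_j\|\Pi_ju\|\|\Pi_jv\|\le\|u\|\|v\|=\|\bP\| .
\]
Equality holds for $u=\sum_j|c_j|^{1/2}e_j$ and $v=\sum_j\overline{c_j}|c_j|^{-1/2}e_j$, where the $e_j$ are unit eigenvectors. \qed

\section{Moving a part of the spectrum}

The constructive parts of Theorems \ref{t1} and \ref{t3} both follow from the next proposition.

\begin{propo}\label{prop}
Assume Hypotheses \textbf{1}--\textbf{3}. Let $F$ be a compact set with connected complement and $\partial F\subset\Omega$. Let $\si\le\mu$ be a nonzero measure with bounded density carried by $F$, and let $\tau\prec\si$. Then
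\[
\cost(\mu-\si+\tau)\le\min\big\{\capa(F),\ \tfrac\pi2\gamma(F)\big\}.
\]
If the $\bA_n$ are normal, then $\cost(\mu-\si+\tau)\le\gamma(F)$.
\end{propo}

We first state the sampling inequality, whose proof is given in Section \ref{sec:samp}.

\begin{lem}\label{lem:samp}
Assume Hypotheses \textbf{2} and \textbf{3}. Let $N$ be an open set with compact closure in $\Omega$, and let $\Gamma\subset N$ be compact. There is $\ep_0>0$ such that the following holds for large $n$. If $f$ is holomorphic on $N$, with $|f|\le e^{\ep_0n}$ on $N$ and $|f|\le1$ on $N\cap\spec\bA_n$, then $|f|\le e^{1/n}$ on $\Gamma$.
\end{lem}

\subsection{Choice of the old and new eigenvalues}

Fix $\delta\in(0,1)$ and write $F^s:=\{\dist(\cdot,F)\le s\}$. Take $\rho>0$ so small that $F^\rho\setminus F$ lies in a compact subset of $\Omega$, that $\mu(F^\rho\setminus F)\le\delta$, and that both capacities of $F^\rho$ exceed those of $F$ by at most $\delta$. Set
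\begin{gather*}
F':=F^{\rho/2},\qquad\Gamma:=\{\rho/3\le\dist(\cdot,F)\le2\rho/3\},\\
N:=\{\rho/4<\dist(\cdot,F)<\rho\}.
\end{gather*}
Let $\ep_0$ be given by Lemma \ref{lem:samp}, and let $\ep:=\ep_0/3$. Since $\si$ has a bounded density, there is a compact $K\subset\Omega\cap F$ such that $\si_0:=\si|_K$ and $\theta:=\si(K)/\si(\C)$ satisfy
\begin{equation}\label{eq:cut}
\theta\ge1-\delta,\qquad|L_{\si_0}-\theta L_\si|\le\ep\quad\text{on }F^\rho .
\end{equation}
Note that $L_{\si_0}$ is continuous.

As $\si_0\le\mu$, we can choose a set $\Lambda_n$ of eigenvalues, within distance $o(1)$ of $K$, such that $\frac1n\sum_{\Lambda_n}\delta_\lam\to\si_0$. It suffices to take the right number of them in each square of a grid whose mesh tends to zero slowly. Let $m:=\#\Lambda_n$. By (P2), we can also choose distinct points $\zeta_1,\dots,\zeta_m$ outside $\spec\bA_n$, within distance $o(1)$ of $F$, such that $\frac1n\sum_i\delta_{\zeta_i}\to\theta\tau$. Define
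\[
\Lambda_n':=\Lambda_n\cup(N\cap\spec\bA_n),\qquad
\mathcal R_n:=\operatorname{span}\Big\{z\mapsto\frac1{\zeta_i-z}\ ;\ 1\le i\le m\Big\}.
\]
For large $n$, the elements of $\Lambda_n'$ are simple eigenvalues. We look for coefficients $(c_\lam)_{\lam\in\Lambda_n'}$ such that
\begin{equation}\label{eq:quad}
\sum_{\lam\in\Lambda_n'}c_\lam f(\lam)=-f'(\infty)\qquad\text{for all }f\in\mathcal R_n .
\end{equation}

Suppose that \eqref{eq:quad} holds and that $\bP_n$ satisfies \eqref{eq:target} with these coefficients. Taking $f=1/(\zeta_i-z)$, we see that each $\zeta_i$ is an eigenvalue of $\bA_n+\bP_n$. The spectrum of $\bA_n+\bP_n$ therefore consists of the $\zeta_i$, of the eigenvalues of $\bA_n$ outside $\Lambda'_n$, and of at most $\#(N\cap\spec\bA_n)\le(\delta+o(1))n$ other points. Hence $\mu_{\bA_n+\bP_n}$ is within $4\delta+o(1)$ of $\mu-\si+\tau$ in the bounded Lipschitz distance. By a diagonal argument as $\delta\to0$, it only remains to bound $\|\bP_n\|$.

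\subsection{Rational functions are controlled by the spectrum}

We claim that for large $n$,
\begin{equation}\label{eq:key}
\max_\Gamma|f|\le e^{1/n}\max_{\Lambda_n'}|f|\qquad\text{for all }f\in\mathcal R_n .
\end{equation}
Let $\omega(z):=\prod_{\Lambda_n}(z-\lam)$ and $Q(z):=\prod_i(z-\zeta_i)$. Since $fQ$ is a polynomial of degree less than $m$, Lagrange interpolation gives
\[
f(z)=\sum_{\lam\in\Lambda_n}f(\lam)\,\frac{Q(\lam)}{\omega'(\lam)}\,\frac{\omega(z)}{(z-\lam)Q(z)} .
\]
By Lemma \ref{lem:low} and Hypothesis \textbf{3}, $\frac1n\log|\omega'(\lam)|\ge L_{\si_0}(\lam)-o(1)$, uniformly on $\Lambda_n$. On $F^\rho$ we have $\theta L_\tau\le\theta L_\si\le L_{\si_0}+\ep$, so (P1) gives $\frac1n\log|Q(\lam)|\le L_{\si_0}(\lam)+\ep+o(1)$. Thus $|Q(\lam)/\omega'(\lam)|\le e^{(\ep+o(1))n}$.

On $N$, by (P1) and (P2), $\frac1n\log|\omega/Q|$ converges uniformly to $L_{\si_0}-\theta L_\si\le\ep$, and $|z-\lam|$ is bounded below. It follows that for large $n$,
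\[
\sup_N|f|\le e^{3\ep n}\max_{\Lambda_n}|f| .
\]
Lemma \ref{lem:samp} now gives \eqref{eq:key}.

\subsection{The bound by the analytic capacity}

A function $f\in\mathcal R_n$ has its poles in the interior of $F'$ and vanishes at infinity. As $\partial F'\subset\Gamma$, the maximum principle and \eqref{eq:key} give
\[
|f'(\infty)|\le\gamma(F')\max_{\partial F'}|f|\le e^{1/n}(\gamma(F)+\delta)\max_{\Lambda'_n}|f| .
\]
By the Hahn--Banach theorem, \eqref{eq:quad} has a solution with $\sum|c_\lam|\le e^{1/n}(\gamma(F)+\delta)$. Theorem \ref{t2} then yields the bound $\frac\pi2\gamma(F)$ in general, and the bound $\gamma(F)$ for normal matrices.

\subsection{The bound by the logarithmic capacity}

Let $e$ be the equilibrium measure of $F'$. It is carried by $\partial F'$, and is the harmonic measure at infinity. Let $g$ be the Green function with pole at infinity. For $f\in\mathcal R_n$, the function $\log|f|+g$ is subharmonic on the unbounded component of the complement of $F'$, including at infinity. Hence
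\begin{equation}\label{eq:jensen}
\log|f'(\infty)|\le\log\capa(F')+\int\log|f|\,de .
\end{equation}
Choose $t$ large and then $\eta>0$ small, so that
\begin{equation}\label{eq:teta}
\frac{\log(1+t^2)}{2(1-\eta)}-\log t<\delta .
\end{equation}
Let $e_n$ be the image of $e$ under a map sending each point to a nearest eigenvalue. By Hypothesis \textbf{2}, this map moves points by at most $n^{-\alpha}$, so $e_n$ is carried by $\Lambda_n'$.

For $\lam\in\Lambda_n'$, choose $\ell_\lam\ne0$ with $\ell_\lam(\bA_nx)=\lam\ell_\lam(x)$. Take $u$ as in Lemma \ref{lem:plank}, for the weights
\[
w_\lam:=(1-\eta)\,e_n(\{\lam\})+\eta/\#\Lambda_n' .
\]
Let $H$ be the common kernel of the $\ell_\lam$. We shall prove that for large $n$,
\begin{equation}\label{eq:capkey}
|f'(\infty)|\le e^\delta\capa(F')\,\dist\big(f(\bA_n)u,H\big)\qquad\text{for all }f\in\mathcal R_n .
\end{equation}
This is enough. Indeed, by the Hahn--Banach theorem there is then a form $\varphi$ vanishing on $H$, with norm at most $e^\delta\capa(F')$, such that $\varphi(f(\bA_n)u)=-f'(\infty)$ on $\mathcal R_n$. Since it vanishes on $H$, it can be written as in \eqref{eq:P}, and its coefficients satisfy \eqref{eq:quad}. The matrix $\bP_n$ of \eqref{eq:P} has norm $\|\varphi\|\le e^\delta(\capa(F)+\delta)$.

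To prove \eqref{eq:capkey}, we may assume that some $x\in f(\bA_n)u+H$ has $\|x\|\le1$, and show that $|f'(\infty)|\le e^\delta\capa(F')$. For this $x$ we have $\ell_\lam(x)/\ell_\lam(u)=f(\lam)$, so Lemma \ref{lem:plank} gives
\begin{equation}\label{eq:two}
\sum_{\Lambda_n'}|f(\lam)|\le\frac{2n}\eta,\qquad
\int\log^+(t|f|)\,de_n\le\frac{\log(1+t^2)}{2(1-\eta)} .
\end{equation}
By \eqref{eq:key}, $|f|\le 6n/\eta$ on $\Gamma$.

We first improve this to a bound independent of $n$. Fix an integer $k\ge2/\alpha$, let $\beta(z):=\dist(z,\C\setminus\Gamma)$, and let $S$ be the maximum of $\beta^k|f|$ on $\Gamma$, attained at $z_0$. If $\beta(z_0)\le n^{-\alpha/2}$, then $S\le6/\eta$. Otherwise, $|f|\le2^k|f(z_0)|$ on $D(z_0,\beta(z_0)/2)$. By the Schwarz lemma, $|f|\ge|f(z_0)|/2$ on $D(z_0,2^{-k-3}\beta(z_0))$. By Hypothesis \textbf{2}, this last disc contains at least $cn\beta(z_0)^2$ points of $\Lambda_n'$, with $c>0$ fixed. The first bound in \eqref{eq:two} then gives $\beta(z_0)^2|f(z_0)|\le4/(c\eta)$. In both cases, $S$ is bounded independently of $n$ and $f$.

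By Cauchy's estimate, $\log^+(t|f|)$ is therefore Lipschitz near $\partial F'$, with a constant independent of $n$ and $f$. So we can replace $e_n$ by $e$ in \eqref{eq:two}, with an error $O(n^{-\alpha})$. Since $\log|f|\le\log^+(t|f|)-\log t$, we get from \eqref{eq:teta} that $\int\log|f|\,de\le\delta$ for large $n$. With \eqref{eq:jensen}, this proves \eqref{eq:capkey} and Proposition \ref{prop}. \qed

\section{The limit laws: proofs of Theorems \ref{t1} and \ref{t3}}

\subsection{The potential can only decrease}\label{sec:nec}

Assume Hypotheses \textbf{1} and \textbf{4}. Suppose that $\bP_n$ has rank at most $r$, that $\log^+\|\bP_n\|=o(n)$, and that $\nu_n:=\mu_{\bA_n+\bP_n}\to\nu$, possibly along a subsequence. We have
\[
|\det(z-\bA_n-\bP_n)|\le|\det(z-\bA_n)|\,\big(1+\|\bP_n\|\|(z-\bA_n)^{-1}\|\big)^r ,
\]
so $L_{\nu_n}\le L_{\mu_{\bA_n}}+o(1)$ almost everywhere. Let $k_R:=\min(\log|\cdot|,R)$. Then $k_R*\nu_n\le L_{\nu_n}$, and $k_R*\nu_n\to k_R*\nu$ in $L^1_{\rm loc}$. By (P1), $k_R*\nu\le L_\mu$ almost everywhere.

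Letting $R\to\infty$, we find that $\nu$ has a logarithmic moment and that $L_\nu\le L_\mu$ almost everywhere. Both sides are subharmonic, so the inequality holds everywhere. Averaging it over a large circle $|z|=s$ gives $\int\log\max(s,|x|)\,d\nu(x)\le\log s$, so $\nu$ has compact support. Thus $\nu\prec\mu$. This proves part (3) of Theorem \ref{t3} and, by Lemma \ref{lem:iso}, the implication (3)$\Rightarrow$(1) of Theorem \ref{t1}.

\subsection{End of the proof of Theorem \ref{t1}}

Only (1)$\Rightarrow$(2) remains. We work on the event of Lemma \ref{lem:iso}. Let $\nu\prec\mu$ and $G(r):=\mu(D(0,r))$. For $s\in(a/b,1)$, let $\nu_s$ and $\mu_s$ be the images of $\nu$ and $\mu$ under $z\mapsto sz$, so that $\nu_s\prec\mu_s$.

Take $a'\in(a,sb)$. For $b'\in(sb,b)$, let $\si$ be the restriction of $\mu$ to $\{a'\le|z|\le b'\}$, with mass $M=G(b')-G(a')$. As $G(a')>0$ and $G(sb)<1$, we have $G(sb)(1-M)\le G(a')$ when $b'$ is close enough to $b$. Then for $r\le sb$,
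\[
\frac{\si(D(0,r))}M=\frac{(G(r)-G(a'))^+}M\le G(r)\le\mu_s(D(0,r)),
\]
while $\mu_s(D(0,r))=1$ for $r>sb$. By Example \ref{ex:rad}, $M\nu_s\prec M\mu_s\prec\si$.

Proposition \ref{prop}, with $F$ the closed disc of radius $b'$, gives $\cost(\mu-\si+M\nu_s)\le b'<b$. These measures tend to $\nu$ as $s\to1$, $a'\to a$ and $b'\to b$, and the diagonal argument gives (2). \qed

\subsection{Upper bounds in Theorem \ref{t3}}

They follow from Proposition \ref{prop}, the lower semicontinuity of the cost and the next lemma, proved in Section \ref{sec:app}.

\begin{lem}\label{lem:app}
Under the assumptions of Theorem \ref{t3}, every $\nu\prec\mu$ with $\nu\ne\mu$ is a limit of measures $\mu-\si+\tau$ as in Proposition \ref{prop}, for which $F$ is obtained by filling the holes of a compact subset of $E_\nu$.
\end{lem}

\subsection{Lower bound in Theorem \ref{t3}}

Let the $\bA_n$ be normal, and suppose that $\bP_n=u_nv_n^*$ satisfies $\limsup\|\bP_n\|=t<\infty$ and $\mu_{\bA_n+\bP_n}\to\nu$. By \eqref{eq:det} and the spectral theorem,
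\[
\phi_n(z):=\frac{\det(z-\bA_n-\bP_n)}{\det(z-\bA_n)}=1-\int\frac{dc_n(\lam)}{z-\lam},
\]
where $c_n$ is a complex measure on the spectrum with total variation at most $\|\bP_n\|$. Along a subsequence, $c_n$ converges weakly to a measure $c$ with total variation at most $t$. Then $\phi_n\to1-\hat c$ in $L^1_{\rm loc}$, where $\hat c(z)=\int dc(\lam)/(z-\lam)$.

By (P1), $\frac1n\log|\phi_n|\to L_\nu-L_\mu$ in $L^1_{\rm loc}$, so $\phi_n\to0$ in measure on $E_\nu$. Hence $\hat c=1$ almost everywhere on this open set. Applying $\bar\partial$, we see that $c$ vanishes on $E_\nu$, so $\hat c=1$ everywhere on $E_\nu$.

Let $K\subset E_\nu$ be compact and let $h$ be as in the definition of $\gamma(K)$. Take a cycle in $E_\nu\setminus K$ with index $1$ around $K$ and index $0$ around the complement of $E_\nu$. By Cauchy's formula,
\[
h'(\infty)=\frac1{2\pi i}\oint h(z)\,dz=\frac1{2\pi i}\oint h(z)\hat c(z)\,dz=-\int h\,dc .
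\]
Therefore $\gamma(K)\le t$, and $\gamma(E_\nu)\le t$. \qed

\section{Small perturbations of Ginibre matrices: proof of Theorem \ref{t4}}

We may take $r$ rational, and we set $\rho:=r/4$. Let $\Pi_\lam$ denote the spectral projection of $\bA_n$ at $\lam$. By \cite[Theorem 1.5]{BKMS}, the expectation of $\sum_{|\lam|<1}\|\Pi_\lam\|^2$ is at most $n^2$. Also, the mean density of eigenvalues is at most $n/\pi$ \cite{Gin}. Hence almost surely, for every $z_0$ with rational coordinates and for large $n$,
\begin{equation}\label{eq:gin}
\max_{|\lam|<1}\|\Pi_\lam\|\le n^2,\qquad\dist(z_0,\spec\bA_n)\ge n^{-2}.
\end{equation}

Fix such a $z_0$, and let $D$ be the closed disc with center $z_0$ and radius $\rho$. Split the eigenvalues in $D$ into two sets $S_1$ and $S_2$. Put $\bA_n$ in upper triangular Schur form, with first $S_1$, then the eigenvalues outside $D$, and then $S_2$ on the diagonal. Let $\bB$ be the middle diagonal block. The following lemma is proved in Section \ref{sec:block}.

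\begin{lem}\label{lem:block}
Almost surely, for large $n$ and for all the splittings $(S_1,S_2)$, we have $\|(z_0-\bB)^{-1}\|\le3\rho^{-1}e^{12/\rho^2}=:1/t_r$.
\end{lem}

Suppose that along some subsequence, $\bP_n=uv^*$ is bounded, with $\|u\|=\|v\|$, and $\mu_{\bA_n+\bP_n}\to\nu$, where $E_\nu$ contains a disc of radius $r$. By (P2), $E_\nu$ lies in the unit disc. We can choose $z_0$ so that $D\subset E_\nu\setminus\{0\}$, and then $L_\nu\le L_\mu-2c$ on $D$ for some $c>0$.

Let $p$ and $q$ be the characteristic polynomials of $\bA_n$ and $\bA_n+\bP_n$, and let $c_\lam:=v^*\Pi_\lam u=-q(\lam)/p'(\lam)$. By (P1), Lemmas \ref{lem:iso} and \ref{lem:low} and \eqref{eq:gin}, for large $n$ we have $|q(z_0)/p(z_0)|\le e^{-cn}$, and $|c_\lam|\le e^{-cn}$ for all $\lam\in D$. As $q/p=1-\sum_\lam c_\lam/(z-\lam)$, this gives
\begin{equation}\label{eq:one}
\sum_{\lam\notin D}\frac{c_\lam}{z_0-\lam}=1+o(1).
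\end{equation}

Since $\Pi_\lam$ has rank one, $\|\Pi_\lam u\|\|\Pi_\lam^*v\|=\|\Pi_\lam\||c_\lam|$. For $\lam\in D$, one of the two factors is thus at most $ne^{-cn/2}$. Put $\lam$ in $S_1$ if this holds for $\|\Pi_\lam^*v\|$, and in $S_2$ otherwise. The vectors
\[
u':=u-\sum_{\lam\in S_2}\Pi_\lam u,\qquad v':=v-\sum_{\lam\in S_1}\Pi_\lam^*v
\]
are within $o(1)$ of $u$ and $v$, and the sum in \eqref{eq:one} equals $v'^*(z_0-\bA_n)^{-1}u'$. In the Schur basis, they have the block forms $u'=(u_1,u_2,0)$ and $v'=(0,v_2,v_3)$. Therefore
\[
1+o(1)=|v_2^*(z_0-\bB)^{-1}u_2|\le\frac{\|\bP_n\|+o(1)}{t_r},
\]
which proves the first assertion.

If $\|\bP_n\|\to0$, every limit point $\nu$ of $\mu_{\bA_n+\bP_n}$ satisfies $\nu\prec\mu$ by Section \ref{sec:nec}. By the above, the open set $E_\nu$ contains no disc, so $\nu=\mu$. \qed

\section{Proofs of the technical results}

\subsection{Proof of Lemma \ref{lem:samp}}\label{sec:samp}

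Let $J:=\lceil6/\alpha\rceil$, and fix $r\in(0,1/4)$ with $4Jr\le\dist(\Gamma,\C\setminus N)$. Let $\kappa$ be given by Hypothesis \textbf{2} for $\overline N$, and set
\[
\ep_0:=\kappa r^2/20,\qquad s:=3n^{-\alpha},\qquad k_0:=\lfloor\kappa n^{1-2\alpha}\rfloor .
\]

$\bullet$ \textbf{Step one:} \emph{a gain at the exponential scale.} Suppose that $\overline{D(z_0,3r)}\subset N$. Let $g$ be holomorphic on $N$, with $|g|\le e^{\ep_0n}$ on this disc and $|g|\le1$ at the eigenvalues in it. We claim that for large $n$, uniformly in $z_0$ and $g$,
\begin{equation}\label{eq:gain}
\log|g(z_0)|\le n^{1-\alpha/2}.
\end{equation}
In each square of a grid of mesh $s$ which is contained in $D(z_0,r)$, choose $k_0$ eigenvalues from the interior. Let $X$ be the resulting set, so that $\#X\ge\kappa r^2n/10$. The function
\[
V(y):=\frac{k_0}{s^2}\int_{D(z_0,r)}\log|y-\xi|\,d^2\xi
\]
is minimal at $y=z_0$. For every $x\in X$,
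\begin{align*}
\sum_{x'\in X\setminus\{x\}}\log|x-x'|&\ge V(x)-O(ns\log n),\\
\sum_{x'\in X\setminus\{x\}}\log|z_0-x'|&\le V(z_0)+O(ns\log n).
\end{align*}
To see this, compare the sum and the integral square by square, with $y=x$ or $y=z_0$. A square at distance $l\ge2s$ from $y$ contributes an error $O(k_0s/l)$, and these errors add up to $O(k_0/s)=O(ns)$. The omitted point costs $O(\log n)$ if it lies in such a square. There are $O(1)$ other squares, and they contribute $O(k_0\log n)$. Here we use Hypothesis \textbf{3} for the lower bound, and the negativity of the logarithms for the upper bound. Finally, the part of the disc not covered by the squares has area $O(s)$ and contributes $O(ns\log n)$.

Hence the Lagrange basis polynomials $l_x$ of $X$ satisfy $|l_x(z_0)|\le e^{O(ns\log n)}$. With $\omega(z):=\prod_X(z-x)$, Hermite's interpolation formula reads
\[
g(z_0)=\sum_{x\in X}g(x)l_x(z_0)+\frac1{2\pi i}\oint_{|\xi-z_0|=3r}\frac{\omega(z_0)}{\omega(\xi)}\,\frac{g(\xi)}{\xi-z_0}\,d\xi .
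\]
The last term has modulus at most $2^{-\#X}e^{\ep_0n}\le1$. This proves \eqref{eq:gain}.

$\bullet$ \textbf{Step two:} \emph{iteration.} Suppose that $|f|\le e^{R}$ on $\overline{D(z_0,3r)}\subset N$, with $0<R\le\ep_0n$. Apply \eqref{eq:gain} to $g=f^j$, where $j=\lfloor\ep_0n/R\rfloor\ge\ep_0n/(2R)$. For large $n$, we get
\[
\log|f(z_0)|\le2\ep_0^{-1}Rn^{-\alpha/2}\le Rn^{-\alpha/3}.
\]
By induction on $i=0,\dots,J$, we have $\log|f|\le\ep_0n^{1-i\alpha/3}$ on the closed $3(J-i)r$-neighborhood of $\Gamma$. The case $i=J$ gives the lemma. \qed

\subsection{Proof of Lemma \ref{lem:app}}\label{sec:app}

We first reduce to the case where $\nu$ has a bounded density, by partial balayage \cite{GS}. For $M>0$, the smallest function $V\ge L_\nu$ with $\Delta V\le2\pi M$ is the potential of a compactly supported probability measure $\nu_M$ with density at most $M$. For large $M$, both $L_\mu$ and the potential of any fixed radial mollification of $\nu$ are competitors. Hence $\nu\prec\nu_M\prec\mu$, so that $E_{\nu_M}\subset E_\nu$, and $\nu_M\to\nu$ as $M\to\infty$.

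We can thus assume that $d:=L_\mu-L_\nu\ge0$ has a bounded Laplacian. Then $d$ is $C^1$, belongs to $W^{2,p}$ for all finite $p$, and satisfies
\begin{equation}\label{eq:grad}
|\nabla d|^2\le Cd .
\end{equation}
Indeed, on $D(z,s)$, write $d$ as the sum of its harmonic extension from the boundary, which is nonnegative, and of a Green potential. Harnack's inequality gives $|\nabla d(z)|\le2d(z)/s+C's$, and one optimizes in $s$.

By (P2), $d$ vanishes on the unbounded component of $\C\setminus\overline\Omega$. On each of the finitely many bounded components, $d$ is superharmonic, so it is either identically zero or positive. In the second case it is also positive on the boundary of the component: at a zero of $d$ the gradient vanishes, which would contradict Hopf's lemma. Therefore $\{0<d\le\ep\}\subset\Omega$ for small $\ep$.

We now use a logarithmic cutoff. Since $\int_0^\ep ds/s=\infty$, there are $\ep'\in(0,\ep)$ and a convex $C^2$ function $\chi$ such that
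\[
\chi=0\text{ on }[0,\ep'],\qquad\chi'=1\text{ on }[\ep,\infty),\qquad s\chi''(s)\le\ep .
\]
Fix $\delta\in(0,1)$ and set $\tilde d:=(1-\delta)\chi(d)$. By \eqref{eq:grad},
\[
\Delta\tilde d=(1-\delta)\big(\chi'(d)\Delta d+\chi''(d)|\nabla d|^2\big)\le2\pi(1-\delta)\mu+C\ep\mathbf 1_\Omega\le2\pi\mu
\]
for $\ep$ small enough, because the density of $\mu$ is bounded below on $\Omega$. So $\tilde\nu:=\mu-\frac1{2\pi}\Delta\tilde d$ is a probability measure, and $\tilde\nu\to\nu$ as $\ep\to0$ and then $\delta\to0$.

Let $F$ be the compact set $\{d\ge\ep'\}\subset E_\nu$ with its holes filled. Then $\partial F\subset\{d=\ep'\}\subset\Omega$. The measures $\si:=\mu|_F$ and $\tau:=\tilde\nu|_F$ satisfy $\tilde\nu=\mu-\si+\tau$ and $L_\si-L_\tau=\tilde d\ge0$. \qed

\subsection{Proof of Lemma \ref{lem:iso}}\label{sec:iso}

$\bullet$ \emph{The limit law.} Let $g(y):=\int(s^2+y)^{-1}d\Theta(s)$ for $y>0$. In parametric form, the formula of Haagerup and Larsen \cite[Theorem 4.4]{HL} says that the radial law $\mu$ gives mass $yg(y)$ to the centered disc of squared radius $1/g(y)-y$. Both functions of $y$ have positive derivatives; for the second one, this is the strict Cauchy--Schwarz inequality. Their ranges are $(0,1)$ and $(a^2,b^2)$. So $\mu$ is carried by $\Omega$ and has a continuous positive density there. Let $\mu_n$ be the law associated in the same way with $\mu_{\bT_n}$. The formula shows that its density converges to that of $\mu$ locally uniformly on $\Omega$.

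$\bullet$ \emph{Hypotheses \textbf{1} and \textbf{2}.} We use the local single ring theorem of Bao, Erd\H os and Schnelli \cite[Theorem 1.8]{BES}, at scale $n^{-1/4}$. Let $h$ be smooth with compact support, let $K\subset\Omega$ be compact, and let $\ep,C>0$. The theorem states that for large $n$, uniformly in $z_0\in K$, with probability at least $1-n^{-C}$,
\[
\Big|\int n^{1/2}h\big(n^{1/4}(z-z_0)\big)\,d(\mu_{\bA_n}-\mu_n)(z)\Big|\le n^{-1/2+\ep}.
\]
By the Borel--Cantelli lemma, this holds almost surely for large $n$, simultaneously on a grid of mesh $1/n$ in $K$. Taking $h$ below and above the indicator of the unit disc gives Hypothesis \textbf{2} with $\alpha=1/4$. Summing over a partition of unity at scale $n^{-1/4}$ gives $\mu_{\bA_n}\to\mu$ against continuous functions with compact support in $\Omega$. As $\mu(\Omega)=1$ and $\|\bA_n\|$ is bounded, Hypothesis \textbf{1} follows.

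$\bullet$ \emph{Hypothesis \textbf{3}.} We show that for $0<\delta<r$,
\begin{equation}\label{eq:gap}
\mathbb P\big(\exists\,i\ne j\ ;\ |\lam_i|>r,\ |\lam_i-\lam_j|<\delta\big)\le n^3\delta/r .
\end{equation}
The event is open. By adding a vanishing multiple of an independent Ginibre matrix, we may therefore assume that the matrix has a density invariant under left and right unitary multiplication. By the Schur change of variables \cite[Section 6.3]{HKPV}, its eigenvalues, in random order, then have a density of the form
\[
\prod_{i<j}|\lam_i-\lam_j|^2\,W(|\lam_1|,\dots,|\lam_n|).
\]
Here $W$, the integral over the strictly upper triangular part, depends only on the moduli because one can multiply by a diagonal unitary matrix (see also \cite{KK}). Given $|\lam_1|$ and $\lam_2,\dots,\lam_n$, the argument $\vartheta$ of $\lam_1$ thus has a density proportional to $|R(e^{i\vartheta})|^2$, for a polynomial $R$ of degree $n-1$. By the Cauchy--Schwarz inequality, this density is at most $n/2\pi$. If $|\lam_1|>r$, the condition $|\lam_1-\lam_2|<\delta$ confines $\vartheta$ to a set of measure at most $2\pi\delta/r$. A union bound gives \eqref{eq:gap}, and we take $\delta=n^{-5}$.

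$\bullet$ \emph{Hypothesis \textbf{4}.} Rudelson and Vershynin \cite[Theorem 1.1]{RV} proved that for any fixed matrix $\mathbf D$ and a Haar unitary matrix $\bU$, the least singular value of $\mathbf D+\bU$ is at most $t$ with probability at most $t^cn^C$, for absolute constants $c,C>0$. We have $z-\bA_n=z\bU_n(\bU_n^*\bV_n^*-\bT_n/z)\bV_n$. So for each $z\ne0$, almost surely, $\|(z-\bA_n)^{-1}\|$ grows at most polynomially. We conclude by Fubini's theorem. \qed

\subsection{Proof of Lemma \ref{lem:block}}\label{sec:block}

Label the eigenvalues by increasing modulus. Each splitting is described by one of $2^n$ sets of labels, and each such set defines a rule for ordering the eigenvalues. For a fixed rule, and with uniformly random phases for the Schur basis, the entries above the diagonal are i.i.d. centered complex Gaussian variables with variance $1/n$, independent of the eigenvalues \cite[Section 6.3]{HKPV}. We condition on the eigenvalues.

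Fix a unit vector $y$, and solve $(z_0-\bB)x=y$ from the last row upwards. Let $\Sigma_i:=\sum_{j\ge i}|x_j|^2$. Row $i$ is independent of the rows below it, so $\sum_{j>i}B_{ij}x_j=\xi_i\sqrt{\Sigma_{i+1}/n}$, where the $\xi_i$ are i.i.d. standard complex Gaussian variables. Since $|z_0-B_{ii}|\ge\rho$,
\[
\Sigma_i\le\Big(1+\frac{2|\xi_i|^2}{n\rho^2}\Big)\Sigma_{i+1}+\frac{2|y_i|^2}{\rho^2},
\qquad\text{hence}\qquad
\|x\|^2\le\frac2{\rho^2}\exp\Big(\frac2{n\rho^2}\sum_i|\xi_i|^2\Big).
\]
By the exponential Markov inequality, $\sum_i|\xi_i|^2\le12n$ with probability at least $1-2^ne^{-6n}$. Take a union bound over the $2^n$ rules and over a $\frac12$-net of the unit sphere, with at most $25^n$ points. Outside an event of probability $(100e^{-6})^n$, which is summable, we get $\|(z_0-\bB)^{-1}\|\le2\sqrt2\,\rho^{-1}e^{12/\rho^2}$ for all the splittings. \qed

\end{document}
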